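\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\LL}{\mathbb L}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\title{Existence of continuous-time Radner equilibria\\ with transaction costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

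\begin{document}
\maketitle

{\bf Abstract.}
We study a continuous-time economy in which finitely many expected utility maximizers trade risky assets under proportional or superlinear transaction costs. We prove that a weak Radner equilibrium exists, with no smallness, completeness or Markov assumption. We then treat two exponential agents who trade one stock under proportional costs, in a Markov model with bounded data. There an equilibrium exists in the classical sense, for all risk aversions and all sizes of the costs.

\section{Introduction}

This paper is about the existence of equilibrium prices in a continuous-time market where trading is costly. The notion of equilibrium is that of Radner \cite{Radner}. With transaction costs, it is the usual framework for asking how illiquidity affects returns and volatility, but existence has remained an open problem outside special models.

There are $N$ agents, a riskless num\'eraire, and $d$ assets which pay a random dividend $D$ at time $T$. Facing a price process $S$, agent $i$ chooses her cumulative net purchases $\varphi$ so as to solve
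\begin{equation}\label{intro1}
\sup_\varphi\ \E\Big[U_i\Big(\int_{[0,T]}(D-S_t)\cdot d\varphi_t-K_i(\varphi)\Big)\Big].
\end{equation}
The utility function $U_i$ is random, so it accounts for her endowment, her initial shares and her beliefs. The cost $K_i(\varphi)$ is either proportional to the number of shares traded, or is the time integral of a superlinear function of the trading rate. An equilibrium consists of a price $S$ and maximizers $\varphi^i$ of \eqref{intro1} which clear the market:
\begin{equation}\label{intro2}
\varphi^1+\dots+\varphi^N=0 .
\end{equation}
Neither the drift nor the volatility of $S$ is prescribed.

Our first main result, Theorem \ref{T1}, gives a \emph{weak} equilibrium for any number of agents and assets and a general filtration. The word weak has the meaning it has for mean field games with common noise. The agents may observe additional public signals, which reveal nothing about future fundamentals. For proportional costs we also allow several rounds of trade at one calendar date.

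The second part of the paper removes both relaxations in the basic model of risk sharing under proportional costs. There are two agents with exponential utilities and one stock. The dividend and the endowments are bounded measurable functions of a nondegenerate diffusion of any dimension. Our second main result, Theorem \ref{T2}, gives a \emph{strong} equilibrium, that is, one in calendar time and adapted to the original filtration. The risk aversions, the costs and the horizon are arbitrary.

The method comes from the work of Barrasso \& Touzi \cite{BT} on mean field games with controlled diffusion and common noise, which builds on Carmona, Delarue \& Lacker \cite{CDL}. One replaces the common information by finite $\sigma$-fields and applies Kakutani's theorem. One then takes a limit of the joint laws of the noise and the equilibrium, keeping track of a causality condition. Here the controls do not lie in a compact set, and $\int S\cdot d\varphi$ is not continuous under weak convergence. We get compactness from the costs, and we pass to the limit in the first order conditions, on whose solution set the payments are continuous. For the strong result, the additional fact is that two exponential agents trade at prices which do not depend on the positions they inherit. We show that these prices are asymptotically equicontinuous functions of the factor.

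We do not know whether the relaxations can be removed in the full setting of Theorem \ref{T1}. We do not address uniqueness, or utilities defined on a half-line.

\vspace{5mm}

\noindent{\bf Literature review.}
Without frictions, equilibria can fail to exist even on a finite tree, see Hart \cite{Hart}. For exponential agents and Markov data, frictionless incomplete equilibria were constructed by Xing \& \v Zitkovi\'c \cite{XZ}.

With frictions, tractable models have been obtained through deterministic trading, as in Vayanos \cite{Vayanos}, or through symmetry, as in Lo, Mamaysky \& Wang \cite{LMW}. Richer models are solved numerically in discrete time, see Buss \& Dumas \cite{BD}. For proportional costs, Weston \cite{Weston} proves existence when the traded asset is an annuity, and Choi, Duraj \& Weston \cite{CDW} when the agents follow trading targets. Herdegen \& Muhle-Karbe \cite{HM} obtain asymptotic equilibria as the costs tend to zero.

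Another line of work replaces expected utility by a local mean-variance criterion. Exogenous volatility is treated in \cite{BFHM} for quadratic costs, and by Gonon, Muhle-Karbe \& Shi \cite{GMS} for general costs. For endogenous volatility, \cite{GMS} arrives at forward-backward systems outside the known existence theory and solves them numerically. With quadratic costs, existence is known for sufficiently similar risk aversions, by Herdegen, Muhle-Karbe \& Possama\"{\i} \cite{HMP}, and for linear state dynamics \cite{MSY}. Our theorems concern expected utility itself, and so do not contain these results. To our knowledge they are the first existence theorems with transaction costs in continuous time for general risky dividends and endowments, endogenous volatility and no smallness condition.

The closest use of weak limits that we know is by Cecchin, Fischer, Fontana \& Lanaro \cite{CFFL}. It concerns a mean field price formation model of the type introduced in \cite{FT}, with quadratic trading costs and a criterion which is linear in cash.

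We use several classical tools: shadow prices \cite{CK}, Orlicz classes for admissibility \cite{BF}, compactness of martingales \cite{MZ}, and the stretching of time \cite{Kurtz,BR}. Lemma \ref{Losc} is in the spirit of the regularity theory for quadratic systems in \cite{Caffarelli,BeFr,XZ}. The removal of extrinsic randomness by strict concavity goes back to Cass \& Shell \cite{CS}.
\\

Sections \ref{S2} and \ref{S3} deal with the general economy, and Sections \ref{S4} to \ref{S6} with two exponential agents. Section \ref{S2} defines strong and weak equilibria. Section \ref{S3} proves Theorem \ref{T1} in three steps: preliminary results, discretized equilibria, and the passage to the limit. Theorem \ref{T2} is stated in Section \ref{S4}. Section \ref{S5} studies the value functions of the discretized economy, and Section \ref{S6} completes the proof. The Appendix collects two compactness results.

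\section{Formulation of the equilibrium problem}\label{S2}

\subsection{Notations}

We fix $T>0$ and a filtered probability space $(\Omega^0,\F_T,\FF,\PP^0)$ which satisfies the usual conditions and whose $L^1$ space is separable. It carries the dividend $D$, with values in $\R^d$.

If $E$ is a Polish space, a function on $\Omega^0\times E$ is called \emph{Carath\'eodory} if it is measurable, and continuous in its second variable. Random variables and $\sigma$-fields on $\Omega^0$ are lifted to $\Omega^0\times E$ without change of notation. For a convex function $G$, we write $G^*$ for its conjugate and $\partial G$ for its subdifferential. Time integrals without bounds are taken over $[0,T]$.

\subsection{Costs, preferences and strategies}

We work in one of the following two cases.
\begin{itemize}
\item[(P)] \emph{Proportional costs:} $G_i(\theta)=\sum_{k=1}^d\lambda_{ik}|\theta_k|$, with constants $\lambda_{ik}>0$.
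\item[(S)] \emph{Superlinear costs:} each $G_i:\R^d\to[0,\infty)$ is convex, $G_i(0)=0$, and $G_i(\theta)/|\theta|\to\infty$ as $|\theta|\to\infty$.
\end{itemize}
Case (S) includes quadratic and power costs, with or without a proportional part.

The utility of agent $i$ is a measurable map $U_i:\Omega^0\times\R\to\R$ which is concave, strictly increasing and $C^1$ in its second variable. We omit $\omega$ and normalize $U_i(0)=0$. We set
$$
\ell_i(x):=-U_i(-x)\quad(x\ge0),\qquad \tilde U_i(y):=\sup_{x\in\R}\{U_i(x)-xy\}\quad(y>0).
$$

Let $(\Omega,\G_T,\GG,\PP)$ satisfy the usual conditions. It is either the original space, or $\Omega=\Omega^0\times E$ and $\PP$ has first marginal $\PP^0$. We denote by $\LL$ the set of finite random variables $R\ge0$ such that, for some $\varepsilon>0$, $\E[\ell_i(\varepsilon R)]<\infty$ for all $i$. It is a convex cone, and $0\le R'\le R\in\LL$ implies $R'\in\LL$.

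\begin{definition}\label{Dstrat}
{\rm (i)} A \textbf{price} is an optional $\R^d$-valued process $S$ with bounded paths and $S_T=D$.

\noindent{\rm (ii)} In case {\rm (P)}, a \textbf{strategy} is an adapted c\`adl\`ag process $\varphi$ of finite variation with $\varphi_{0-}=0$, and $K_i(\varphi):=\sum_k\lambda_{ik}\int|d\varphi_k|$. In case {\rm (S)}, it is an adapted absolutely continuous process with $\varphi_0=0$, and $K_i(\varphi):=\int G_i(\dot\varphi_u)du$.

\noindent{\rm (iii)} A strategy is \textbf{admissible} for agent $i$ if $K_i(\varphi)\in\LL$. Its gain is
$$X_i(\varphi,S):=\int(D-S_u)\cdot d\varphi_u-K_i(\varphi).$$
\end{definition}

Admissibility excludes doubling strategies, and does not depend on the price. An expected utility whose negative part is not integrable is set to $-\infty$.

\subsection{The Radner equilibrium}

An \emph{equilibrium on} $(\Omega,\GG,\PP)$ is a price $S$ together with admissible strategies $\varphi^1,\dots,\varphi^N$ satisfying the two conditions below.

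\vspace{3mm}
\quad{\bf Individual optimality:} $\E[U_i(X_i(\varphi^i,S))]$ is finite, and is the maximum of $\E[U_i(X_i(\varphi,S))]$ over the admissible strategies of agent $i$.

\vspace{3mm}
\quad{\bf Market clearing:} $\sum_i\varphi^i=0$.

\begin{definition}\label{Deq}
{\rm (i)} A \textbf{strong equilibrium} is an equilibrium on $(\Omega^0,\FF,\PP^0)$.

\noindent{\rm (ii)} A \textbf{weak equilibrium} is an equilibrium on an extension $(\Omega^0\times E,\GG,\PP)$ which carries an adapted, continuous, nondecreasing process $\tau$, called the \textbf{clock}, such that $\tau_0=0$, $\tau_T=T$ and the following holds. For $t<T$ and $\sigma_t:=\inf\{u:\tau_u>t\}$,
\begin{equation}\label{causal}
\F_t\subset\G_{\sigma_t},\qquad \PP[B|\F_T]=\PP[B|\F_t]\quad\mbox{for all }B\in\G_{\sigma_t}.
\end{equation}
In case {\rm (S)} we require $\tau_u=u$.
\end{definition}

We read $\tau_u$ as the calendar date at trading time $u$. Condition \eqref{causal} is the analogue of the causality condition of \cite{BT}. It says that $\FF$-martingales remain martingales in the filtration $(\G_{\sigma_t})_t$. In particular an $\FF$-Brownian motion remains a Brownian motion. Every calendar date is open for trade. The clock can pause at countably many dates, and several rounds of trade may then take place.

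\section{Weak Radner equilibrium}\label{S3}

\subsection{Assumptions and main result}

For $r\ge0$, let $\psi(r):=\max_i\sup_\theta\{r|\theta|-G_i(\theta)\}$. This function is convex and nondecreasing.

\begin{assumption}\label{A1}\
\begin{enumerate}
\item[\rm(i)] $U_i(x)$ and $\tilde U_i(y)$ are integrable for all $i$, $x\in\R$ and $y>0$.
\item[\rm(ii)] There are $\kappa>0$ and $\beta\in L^1$ such that $\ell_i(x/\kappa)\le\beta+\ell_j(x)$ for all $i,j$ and $x\ge0$.
\item[\rm(iii)] $\psi(\delta|D|)\in\LL$ for some $\delta>0$.
\end{enumerate}
\end{assumption}

By (ii), it is enough to check the definition of $\LL$ for one agent. In case (P), (iii) says exactly that $D$ is bounded.

\begin{remark}\label{Rexp}
An exponential agent with risk aversion $\gamma_i$, total endowment $e_i$ and beliefs $\PP^i\sim\PP^0$ corresponds to
$$U_i(x)=L_i(1-e^{-\gamma_ix}),\qquad L_i=e^{-\gamma_ie_i}\,d\PP^i/d\PP^0.$$
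Items (i) and (ii) hold for all $\gamma_i>0$ as soon as $\E[L_i^{1+\varepsilon}+L_i^{-\varepsilon}]<\infty$ for all $i$ and some $\varepsilon>0$. Indeed, (i) only requires $L_i,\log L_i\in L^1$. For (ii), put $a=\gamma_i/(\kappa\gamma_j)<1$. Young's inequality gives
$$L_ie^{\gamma_ix/\kappa}\le L_je^{\gamma_jx}+(L_iL_j^{-a})^{1/(1-a)},$$
and the last term is integrable for large $\kappa$. With quadratic costs, (iii) then holds for Gaussian dividends.
\end{remark}

\begin{theorem}\label{T1}
Let Assumption \ref{A1} hold, in case {\rm (P)} or in case {\rm (S)}. Then a weak equilibrium exists. In case {\rm (P)} its price can be taken to be a bounded c\`adl\`ag semimartingale.
\end{theorem}

Assumption \ref{A1} is in force for the rest of this section.

\subsection{Preliminary results}

Put $\Delta:=1+|D|$. Since the $G_i$ are finite, $\psi(r)/r\to\infty$. So for all $k,\varepsilon>0$ there is a constant $C$ with $2k\Delta\le\varepsilon\psi(\delta|D|)+C$. By convexity of $\ell_i$, it follows that
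\begin{equation}\label{dom}
U_i'(-k\Delta)\,\Delta\ \le\ \ell_i((k+1)\Delta)\ \in L^1\qquad\mbox{for all }k\ge0 .
\end{equation}
We begin with a sufficient condition for individual optimality.

\begin{lemma}\label{Lver}
Let $S$ be a price and let $\varphi^i$ be admissible for agent $i$. Put $X=X_i(\varphi^i,S)$ and $\zeta=U_i'(X)$, and assume that $U_i(X)$ and $\zeta X$ are integrable.

\noindent{\rm (i)} $\zeta R$ is integrable for every $R\in\LL$. In particular the c\`adl\`ag process $M_u:=\E[\zeta D|\G_u]/\E[\zeta|\G_u]$ is well defined.

\noindent{\rm (ii)} For every admissible $\varphi$, the variable $\zeta\int(D-M)\cdot d\varphi$ is integrable with mean zero.

\noindent{\rm (iii)} If, almost surely, the path $\varphi^i$ maximizes $\varphi\mapsto\int(M-S)\cdot d\varphi-K_i(\varphi)$, then $\varphi^i$ is optimal for agent $i$.
\end{lemma}

\begin{proof}
(i) By concavity, $\varepsilon\zeta R\le U_i(X)-\zeta X+\ell_i(\varepsilon R)$. Moreover $\Delta\in\LL$ by \eqref{dom}.

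(ii) Let $d\Q=\zeta\,d\PP/\E[\zeta]$, so that $M_u=\E^\Q[D|\G_u]$. In case (P), $D$ and $M$ are bounded, and the variation of $\varphi$ is $\Q$-integrable by (i). In case (S),
$$\tfrac\delta2|D-M_u||\dot\varphi_u|\le G_i(\dot\varphi_u)+\tfrac12\psi(\delta|D|)+\tfrac12\psi(\delta|M_u|),$$
and the right-hand side is $du\otimes d\Q$-integrable by (i) and Jensen's inequality. In both cases the mean is zero, because $M$ is the optional projection of $D$ under $\Q$.

(iii) For admissible $\varphi$, the hypothesis gives $X_i(\varphi,S)-X\le\int(D-M)\cdot d(\varphi-\varphi^i)$. Hence
$$U_i(X_i(\varphi,S))\le U_i(X)+\zeta\int(D-M)\cdot d(\varphi-\varphi^i),$$
and we conclude by (ii).
\end{proof}

We call $M$ the \emph{valuation} of the agent. The next lemma bounds the costs by the gains from trade.

\begin{lemma}\label{Lest}
Let $X^1,\dots,X^N$ and $K\ge0$ be random variables on $\Omega^0$, each bounded in absolute value by a multiple of $\Delta$. Put $\zeta^i=U_i'(X^i)$ and assume that
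\begin{equation}\label{hyp}
\E\Big[\sum_iX^i+K\Big]\le0,\qquad \E[\zeta^iX^i]\ge0\quad\mbox{for all }i .
\end{equation}
Then, for a constant $C$ depending only on the utilities,
\begin{equation}\label{est}
\E\big[K+|X^i|+\ell_i((X^i)^-)+\zeta^i|X^i|\big]\le C .
\end{equation}
Over all such families, the variables $\zeta^i\Delta$ are uniformly integrable and the variables $1/\zeta^i$ are tight.
\end{lemma}

\begin{proof}
We drop the index $i$ where possible. Concavity gives $U(X)\ge\zeta X$, so $\E[U(X)]\ge0$. Therefore
$$2\E[X^-]-\E[\tilde U(2)]\le\E[\ell(X^-)]\le\E[U(X^+)]\le\E[X^+]+\E[\tilde U(1)].$$
We sum over $i$ and use $\sum_i\E[(X^i)^+]+\E[K]\le\sum_i\E[(X^i)^-]$. This bounds $\E[K]$, $\E|X|$, $\E[\ell(X^-)]$ and $\E[U(X^+)]$. Next, $\E[\zeta X^-]\le\E[\zeta X^+]\le\E[U(X^+)]$, which completes \eqref{est}. For all $k,\varepsilon>0$,
$$\zeta\Delta\le U'(-k\Delta)\Delta+\zeta|X|/k,\qquad \PP^0[\zeta<\varepsilon]\le\PP^0[X>k]+\PP^0[U'(k)<\varepsilon].$$
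Together with \eqref{dom} and \eqref{est}, these give the last two claims.
\end{proof}

We now introduce the canonical space. Consider the tuples $e=(r,\tau,\varphi,\Gamma,Y)$ in the Polish space
$$[1,\infty)\times C\big([0,T];\R\times(\R^d)^N\times\R^d\big)\times L^1\big([0,T];(\R\times\R^d)^N\big),$$
and write $Y^i=(Z^i,V^i)$. Let $\cE$ be the set of those which satisfy:
\begin{enumerate}
\item[(a)] $\tau$ is nondecreasing from $0$ to $T$, $\varphi_0=0$, $\Gamma_0=0$, and $\tau,\varphi^i,\Gamma$ are $r$-Lipschitz;
\item[(b)] $Z^i\ge1/r$ and $|V^i|\le r$ almost everywhere;
\item[(c)] with $\theta^i:=\dot\varphi^i$, $S:=\dot\Gamma$ and $M^i:=V^i/Z^i$, we have almost everywhere
\begin{equation}\label{foc}
\sum_i\theta^i=0,\qquad M^i-S\in\partial G_i(\theta^i)\quad\mbox{for all }i .
\end{equation}
\end{enumerate}
The total payment of agent $i$ is $c_i(e):=\int\big(S\cdot\theta^i+G_i(\theta^i)\big)du$.

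\begin{lemma}\label{Lclosed}
The set $\cE$ is closed, and each $c_i$ is continuous on $\cE$.
\end{lemma}

\begin{proof}
Let $e_n\in\cE$ converge to $e$. Then $e$ satisfies (a), (b) and $\sum_i\theta^i=0$. Since $r_n$ is bounded, $\theta_n\to\theta$ and $S_n\to S$ weakly-$*$ in $L^\infty$, and $M_n\to M$ in $L^1$. By convexity,
\begin{equation}\label{lsc}
\int G_i(\theta^i)\le\liminf_n\int G_i(\theta^i_n),\qquad
\int G_i^*(M^i-S)\le\liminf_n\int G_i^*(M^i_n-S_n).
\end{equation}
When we sum Fenchel's identity over the agents, market clearing eliminates the price:
$$\sum_i\int\big(G_i(\theta^i_n)+G_i^*(M^i_n-S_n)\big)=\sum_i\int M^i_n\cdot\theta^i_n\ \longrightarrow\ \sum_i\int(M^i-S)\cdot\theta^i .$$
By Fenchel's inequality, this limit is at most the sum of the left-hand sides in \eqref{lsc}. So each of the $2N$ sequences in \eqref{lsc} converges to the corresponding left-hand side, and Fenchel's inequality is an equality almost everywhere. This proves \eqref{foc} for $e$. Finally,
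$$c_i(e_n)=\int M^i_n\cdot\theta^i_n-\int G_i^*(M^i_n-S_n)\longrightarrow c_i(e).$$
\end{proof}

Consequently, the following functions on $\Omega^0\times\cE$ are Carath\'eodory:
\begin{equation}\label{canon}
X^i:=D\cdot\varphi^i_T-c_i,\qquad\zeta^i:=U_i'(X^i),\qquad\eta^i:=(\zeta^i,\zeta^iD).
\end{equation}

\subsection{Discretized strong equilibria}

\begin{notation}
Let $h_n=2^{-n}T$ and $\mathbb T_n=\{kh_n:0\le k\le2^n\}$. Let $\lfloor t\rfloor_n$ be the largest element of $\mathbb T_n\setminus\{T\}$ not exceeding $t$. A \textbf{discretization} of $\FF$ is a sequence of filtrations $\FF^n$ such that
$$\F^n_t=\F^n_{\lfloor t\rfloor_n}\subset\F^{n+1}_t\subset\F_t,$$
and such that $\bigcup_n\F^n_t$ generates $\F_t$ up to null sets, for every $t<T$ in $\bigcup_n\mathbb T_n$.
\end{notation}

There is a discretization by finite $\sigma$-fields. Indeed, by separability each $\F_s$ is generated up to null sets by a sequence $(A_{s,j})_j$, and we may take
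$$\F^n_t=\sigma\big(A_{s,j}:\ s\in\mathbb T_n,\ s\le\lfloor t\rfloor_n,\ j\le n\big).$$

\begin{definition}\label{Ddisc}
Let $\mathcal V_n$ be the space of bounded $\FF^n$-adapted $\R^d$-valued processes $\theta$ with $\theta_t=\theta_{\lfloor t\rfloor_n}$. For $S,\theta^1,\dots,\theta^N\in\mathcal V_n$, put
$$X^i=\int\big((D-S)\cdot\theta^i-G_i(\theta^i)\big)dt,\qquad K=\sum_i\int G_i(\theta^i)dt,\qquad\zeta^i=U_i'(X^i),$$
$$Y^i_t=(Z^i_t,V^i_t)=\E[(\zeta^i,\zeta^iD)|\F^n_t],\qquad M^i=V^i/Z^i .$$
We call $(S,\theta)$ a \textbf{discretized equilibrium of order $n$} if \eqref{foc} holds for all $t$.
\end{definition}

A discretized equilibrium satisfies \eqref{hyp}. Indeed $\sum_iX^i+K=0$, and $\E[\zeta^iX^i]=\E[\zeta^i\int G_i^*(M^i-S)dt]\ge0$.

\begin{proposition}\label{Pdisc}
If $\FF^n$ is finite, there is a discretized equilibrium of order $n$.
\end{proposition}

\begin{proof}
We discard the null atoms, and equip the finite-dimensional space $\mathcal V_n$ with the maximum norm of all coordinates. Fix $R>0$, and $B$ larger than the norm of $t\mapsto\E[D|\F^n_t]$.

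Consider the following game. Agent $i$ chooses $\|\theta^i\|\le R$ to maximize $\E[U_i(X^i)]$. An auctioneer chooses $\|S\|\le B$ to maximize $\E\int S\cdot\bar\theta\,dt$, where $\bar\theta=\sum_i\theta^i$. The payoffs are continuous by \eqref{dom}, and each is concave in the player's own variable. Kakutani's theorem gives a Nash equilibrium.

The auctioneer's optimality means that $S\cdot\bar\theta=B\sum_k|\bar\theta_k|$. Hence
$$\E\Big[\sum_iX^i+K\Big]=\E\int\big(\E[D|\F^n_t]-S_t\big)\cdot\bar\theta_t\,dt\le0.$$
For $s\in[0,1]$ the gain of $s\theta^i$ is at least $sX^i$, so $\E[U_i(sX^i)]\le\E[U_i(X^i)]$. Differentiating at $s=1$ gives $\E[\zeta^iX^i]\ge0$. Thus Lemma \ref{Lest} applies.

There are finitely many atoms, and $G_i(\theta)\to\infty$ as $|\theta|\to\infty$. So the lemma bounds $\|\theta^i\|$, $|V^i|$ and $1/Z^i$ by constants which depend on $n$ but not on $(R,B)$. Take $R$ larger than the bound on $\|\theta^i\|$.

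Fix $z\in\R^d$, a grid date $t<T$ and an atom $A$ of $\F^n_t$. For small $s>0$, agent $i$ may replace $\theta^i_t$ by $\theta^i_t+s(z-\theta^i_t)$ on $[t,t+h_n)\times A$. Using the convexity of $G_i$ and letting $s\downarrow0$, we obtain
$$\E\Big[\zeta^i\one_A\big((D-S_t)\cdot(z-\theta^i_t)-G_i(z)+G_i(\theta^i_t)\big)\Big]\le0 .$$
This says that $M^i_t-S_t\in\partial G_i(\theta^i_t)$. Since $\partial G_i$ is locally bounded, $\|S\|$ is bounded independently of $B$. For large $B$ we therefore have $\|S\|<B$, which forces $\bar\theta=0$.
\end{proof}

\subsection{Existence of a weak equilibrium}\label{S34}

To a discretized equilibrium $(S,\theta)$ of order $n$ we attach a clock $\tau^n$. In case (S), $\tau^n_u:=u$. In case (P), we set
$$\Theta_t:=t+\sum_i\int_0^t|\theta^i_s|ds,\qquad\alpha_t:=\frac{T\Theta_t}{1+\Theta_t},\qquad\tau^n_u:=\inf\{t:\alpha_t\ge u\}\wedge T .$$
Each $\tau^n_u$ is an $\FF^n$-stopping time. In case (P) we have $\Theta_{\tau^n_u}=u/(T-u)$ for $u\le\alpha_T$, and so
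\begin{equation}\label{lip}
\dot\tau^n_u\Big(1+\sum_i|\theta^i_{\tau^n_u}|\Big)\le(1+\Theta_T)^2/T\quad\mbox{for almost every }u.
\end{equation}
In both cases we define
$$\Xi_n:=\Big(r_n,\ \tau^n,\ \int_0^{\tau^n_\cdot}\theta_s\,ds,\ \int_0^\cdot S_{\tau^n_v}dv,\ Y_{\tau^n_\cdot}\Big),$$
where $r_n\ge1$ is the smallest number for which (a) and (b) hold. In case (P), $G_i$ is positively homogeneous, so $\partial G_i(\theta)\subset\partial G_i(s\theta)$ for $s\ge0$ and the time change leaves the payments unchanged. Hence, in both cases, $\Xi_n$ takes values in $\cE$. The functions $X^i,\zeta^i$ of \eqref{canon}, evaluated at $\Xi_n$, are those of Definition \ref{Ddisc}.

Theorem \ref{T1} follows from Proposition \ref{Pdisc} and the next result, in which the filtrations $\FF^n$ need not be finite. Stable convergence is recalled in the Appendix.

\begin{proposition}\label{Plim}
Fix a discretization of $\FF$, and discretized equilibria of order $n$ for infinitely many $n$. Then a subsequence of $(\Xi_n)$ converges stably to a probability $\PP$ on $\Omega^0\times\cE$. There is a filtration $\GG$ for which the canonical $\tau$ and $\varphi$ are the clock and the strategies of a weak equilibrium.

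This equilibrium has gains $X^i$ and valuations $M^i$. It satisfies \eqref{foc} and the hypotheses of Lemma \ref{Lver}. In case {\rm (P)} its price is
\begin{equation}\label{mid}
S_k=\tfrac12\Big(\max_i(M^i_k-\lambda_{ik})+\min_i(M^i_k+\lambda_{ik})\Big),\qquad k\le d,
\end{equation}
and $|M^i_k-S_k|\le\lambda_{ik}$ at all times.
\end{proposition}

\begin{proof}
{\bf 1.} \emph{Tightness.} In this step the processes are those of the discretized equilibria. By Lemma \ref{Lest} and Doob's inequality, $\sup_t|V^i_t|$ is tight. Stopping $Z^i$ when it first falls to $\varepsilon^2$ or below gives
$$\PP^0\big[\inf_tZ^i_t\le\varepsilon^2\big]\le\PP^0[\zeta^i\le\varepsilon]+\varepsilon .$$
So $\sup_t1/Z^i_t$ and $\sup_t|M^i_t|$ are tight.

In case (S), \eqref{foc} gives $\sum_iG_i(\theta^i)\le\sum_iM^i\cdot\theta^i$. By superlinearity, $\theta$ is bounded when $M$ is, and then so is $S\in M^1-\partial G_1(\theta^1)$. In case (P), $S-M^1$ is bounded and $\Theta_T$ is bounded in $L^1$ by \eqref{est}, so we can use \eqref{lip}. In both cases $(r_n)$ is tight.

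The three continuous components of $\Xi_n$ are then tight by the Arzel\`a--Ascoli theorem. The last component consists of the martingales $\E[\eta^i(\cdot,\Xi_n)|\F^n_{\tau^n_u}]$, and it is tight by Lemmas \ref{Lest} and \ref{LMZ}. Since $\cE$ is closed, Theorem \ref{Tstable} provides the subsequence and $\PP$.

\medskip\noindent
{\bf 2.} \emph{The filtration.} Let $\mathcal H_u$ be the set of finite products of functions of the following two kinds, with $v\le u$:
\begin{itemize}
\item bounded continuous functions of $(\tau_v,\varphi_v,\Gamma_v,\int_0^vY)$;
\item $\one_A\,g(\tau_v)$, where $t<T$ is a grid date, $A\in\bigcup_n\F^n_t$, and $g$ is continuous and vanishes on $[0,t]$.
\end{itemize}
Each $H\in\mathcal H_u$ is bounded and Carath\'eodory, and
\begin{equation}\label{meas}
H(\cdot,\Xi_n)\mbox{ is }\F^n_{\tau^n_u}\mbox{-measurable for all large }n.
\end{equation}
Put $\G^0_u=\sigma(\mathcal H_u)$. For $u<T$, let $\G_u$ be the $\PP$-augmentation of $\bigcap_{v>u}\G^0_v$, and let $\G_T$ be the completed product $\sigma$-field.

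Note that $\{\sigma_t<u\}=\{\tau_u>t\}$. If $A\in\F_t$, then $A\cap\{\tau_u>t'\}\in\G_u$ for every grid date $t'\in(t,T)$. Letting $t'\downarrow t$ shows that $\F_t\subset\G_{\sigma_t}$.

Now fix $t<t'<T$. Let $H'$ be a finite product of variables $Hg(\tau_u)$, where $u\le T$, $H\in\mathcal H_u$, and $g$ is continuous and vanishes on $[t',T]$. By \eqref{meas}, $H'(\cdot,\Xi_n)$ is $\F_{t'}$-measurable for large $n$. Stable convergence gives
$$\E\big[H'\,(\chi-\E[\chi|\F_{t'}])\big]=0\quad\mbox{for all bounded $\F_T$-measurable }\chi .$$
By the monotone class theorem, this identity extends to the indicators of the $\sigma$-field generated by these $H'$. That $\sigma$-field contains $B'\cap\{\tau_u<t'\}$ for all $B'\in\G^0_u$.

Let $B\in\G_{\sigma_t}$. Then $B\cap\{\tau_u>t\}\in\G^0_u$ up to a null set. By continuity of $\tau$, $B$ is the union of the sets $B\cap\{t<\tau_u<t'\}$ over rational $u$. Hence $\PP[B|\F_T]$ is $\F_{t'}$-measurable. Letting $t'\downarrow t$ proves \eqref{causal}. In case (S), $\tau$ is the identity because every $\tau^n$ is.

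\medskip\noindent
{\bf 3.} \emph{The valuations.} Let $a<b$ and $H\in\mathcal H_a$. The function $H\int_a^b(Y^i_u-\eta^i)du$ is Carath\'eodory. Along $(\Xi_n)$ it is uniformly integrable by Lemmas \ref{Lest} and \ref{LMZ}, and it has mean zero for large $n$ by \eqref{meas}. So it has mean zero under $\PP$. The same uniform integrability shows that $\eta^i$ and $\|Y^i\|_{L^1}$ are $\PP$-integrable. By a monotone class argument and continuity in $a$, the mean is zero for all bounded $\G_a$-measurable $H$.

Left derivatives of $\varphi$, $\Gamma$ and $\int_0^\cdot Y$ give predictable versions of $\theta$, $S$ and $Y$. Let $\bar Y^i$ be the c\`adl\`ag martingale $\E[\eta^i|\G_u]$. We have shown that $Y^i-\bar Y^i_-$ integrates to zero over every predictable rectangle. So $Y^i=\bar Y^i$, $du\otimes d\PP$-almost everywhere. From now on we use this version. Then $M^i_u=\E[\zeta^iD|\G_u]/\E[\zeta^i|\G_u]$ and $M^i_T=D$.

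\medskip\noindent
{\bf 4.} \emph{Optimality.} Set $S_T=D$. By construction $X^i=X_i(\varphi^i,S)$ and the market clears. By \eqref{est} and Fatou's lemma, $|X^i|$, $\ell_i((X^i)^-)$ and $\zeta^i|X^i|$ are integrable. So $U_i(X^i)$ is integrable and, by Assumption \ref{A1} (ii), $(X^i)^-\in\LL$. Market clearing gives
$$\sum_iK_i(\varphi^i)=-\sum_iX^i\le\sum_i(X^i)^-\in\LL,$$
so the strategies are admissible. In case (S), \eqref{foc} implies the pathwise condition of Lemma \ref{Lver} (iii), and the proof is complete.

In case (P), \eqref{foc} shows that $S_k$ lies between the maximum and the minimum in \eqref{mid}, almost everywhere. By right-continuity, and since $M^i_T=D$, the maximum is at most the minimum at all times. When asset $k$ is traded it has a buyer and a seller, and then both extrema equal $S_k$. So we may replace $S$ by \eqref{mid} without changing the gains or \eqref{foc}.

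The new price is a bounded semimartingale with $S_T=D$, and $|M^i_k-S_k|\le\lambda_{ik}$ at all times. Therefore $\int(M^i-S)\cdot d\varphi-K_i(\varphi)\le0$ for every path $\varphi$ of finite variation, with equality for $\varphi^i$. Lemma \ref{Lver} (iii) applies again.
\end{proof}

\section{Strong equilibrium for two exponential agents}\label{S4}

In the rest of the paper $N=2$, $d=1$, and the costs are proportional, with rates $\lambda_1,\lambda_2>0$. We put $\lambda:=\lambda_1+\lambda_2$.

\begin{assumption}\label{A2}\
\begin{enumerate}
\item[\rm(i)] The factor $\xi$ is a continuous $\FF$-Markov process in $\R^m$. Its transition function $P_{s,t}$ has a density which satisfies, for some $C_0$ and all $s<t$, $y$, $z$,
$$\frac{1}{C_0(t-s)^{m/2}}\,e^{-\frac{C_0|z-y|^2}{t-s}}\le p(s,y;t,z)\le\frac{C_0}{(t-s)^{m/2}}\,e^{-\frac{|z-y|^2}{C_0(t-s)}}.$$
\item[\rm(ii)] There are bounded Borel functions $g_0,g_1,g_2$ and constants $\gamma_1,\gamma_2>0$ such that
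$$D=g_0(\xi_T),\qquad U_i(x)=e^{-\gamma_ig_i(\xi_T)}\big(1-e^{-\gamma_ix}\big).$$
\end{enumerate}
\end{assumption}

Item (i) holds for Brownian motion, and for uniformly elliptic diffusions with bounded Lipschitz coefficients \cite{Aronson}. Item (ii) says that agent $i$ has risk aversion $\gamma_i$ and endowment $g_i(\xi_T)$, which includes the dividend of her initial shares. The endowments need not be spanned by the stock. Assumption \ref{A1} holds by Remark \ref{Rexp}, and a strategy is admissible exactly when its total variation has some exponential moment.

\begin{theorem}\label{T2}
Under Assumption \ref{A2}, a strong equilibrium exists. Its price $S$ is a bounded semimartingale, which is continuous if $\FF$ is a Brownian filtration. Moreover, there are continuous functions $a^1,a^2$ on $[0,T)\times\R^m$ such that agent $i$ buys only at times $t<T$ at which $S_t+\lambda_i=a^i(t,\xi_t)$.
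\end{theorem}

The proof is given in Section \ref{S6}. It applies Proposition \ref{Plim} to particular discretized equilibria, which we construct first.

\section{Value functions of the discretized economy}\label{S5}

\subsection{Backward induction}

We use the discretization $\F^n_t=\F_{\lfloor t\rfloor_n}$. In this subsection $n$ is fixed, $h=h_n$ and $t_k=kh$. The variable $q$ stands for the net purchases of agent 1, and a prime denotes $\partial_q$. We put $\iota_1=1$ and $\iota_2=-1$, so that agent $i$ has bought $\iota_iq$ shares. Fix $B_0>\|g_1\|_\infty+\|g_2\|_\infty$ and $R:=2B_0/\lambda$.

Start from $v_i(T,y,q)=g_i(y)+\iota_iq\,g_0(y)$. For a grid date $t<T$, define
\begin{align}
w_i(t,y,q)&:=-\frac1{\gamma_i}\log P_{t,t+h}\big[e^{-\gamma_iv_i(t+h,\cdot,q)}\big](y),\qquad w:=w_1+w_2,\label{defw}\\
J(t,y)&:=\{q\in\R:\ |w'(t,y,q)|\le\lambda\},\nonumber\\
v_i(t,y,q)&:=w_i(t,y,\pi)+w_i'(t,y,\pi)\,(q-\pi),\label{defv}
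\end{align}
where $\pi=\pi(t,y,q)$ is the point of $J(t,y)$ nearest to $q$. We write $v:=v_1+v_2$. The set $J$ will be the no-trade interval, and $v_i$ the certainty equivalent of agent $i$.

\begin{lemma}\label{Lback}
The recursion is well defined, and the following holds.

\noindent{\rm (i)} $v_i$ is Borel, concave and $C^1$ in $q$, and $|v_i'|\le\|g_0\|_\infty$.

\noindent{\rm (ii)} $v_i(t,y,0)\ge-\|g_i\|_\infty$, $v\le B_0$ and $|v'|\le\lambda$. Hence $|v_i|\le2B_0+|q|\,\|g_0\|_\infty$.

\noindent{\rm (iii)} $\pi(t,y,\cdot)$ maps $[-R,R]$ into itself.

\noindent{\rm (iv)} For each fixed $q$, the functions $f_i=v_i(\cdot,\cdot,q)$ satisfy, for all grid dates $s<t$,
\begin{equation}\label{two}
e^{-\gamma_if_i(s,\cdot)}\le P_{s,t}\,e^{-\gamma_if_i(t,\cdot)},\qquad(f_1+f_2)(s,\cdot)\le P_{s,t}(f_1+f_2)(t,\cdot).
\end{equation}
\end{lemma}

\begin{proof}
Items (i) and (ii) hold at $T$. Assume that they hold at $t+h$. Then $w_i$ is concave in $q$ by H\"older's inequality. It is $C^1$, with
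\begin{equation}\label{dw}
e^{-\gamma_iw_i}\,w_i'(t,\cdot,q)=P_{t,t+h}\big[e^{-\gamma_iv_i}\,v_i'(t+h,\cdot,q)\big],
\end{equation}
so $|w_i'|\le\|g_0\|_\infty$. Also $w_i(t,y,0)\ge-\|g_i\|_\infty$, and by Jensen's inequality
\begin{equation}\label{jen}
w(t,\cdot,q)\le P_{t,t+h}\,v(t+h,\cdot,q)\le B_0 .
\end{equation}
We omit $(t,y)$. Concavity gives $qw'(q)\le w(q)-w(0)\le2B_0$, so $w'(R)\le\lambda$ and $w'(-R)\ge-\lambda$. Since $w'$ is continuous and nonincreasing, $J$ is a closed interval which meets $[-R,R]$, and its endpoints are Borel in $y$. This proves (iii).

The function $v_i$ equals $w_i$ on $J$ and is continued by its tangent lines outside $J$. This gives (i), together with $v_i\ge w_i$ and $v_i'(q)=w_i'(\pi)$. Moreover $w'(\pi)=\lambda$ if $q<\pi$, and $w'(\pi)=-\lambda$ if $q>\pi$. Hence
$$v(q)=w(\pi)-\lambda|q-\pi|,$$
and (ii) follows.

It suffices to prove \eqref{two} over one time step. The first inequality is $v_i\ge w_i$. For the second, \eqref{jen} and the $\lambda$-Lipschitz property of $v(t+h,z,\cdot)$ give
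$$v(t,y,q)\le P_{t,t+h}[v(t+h,\cdot,\pi)](y)-\lambda|q-\pi|\le P_{t,t+h}[v(t+h,\cdot,q)](y).$$
\end{proof}

We define the ask and bid prices of agent $i$, inclusive of costs, by
\begin{equation}\label{ab}
\begin{aligned}
a^i_n(t,y)&:=v_i(t,y,-\iota_iR)-v_i(t,y,-\iota_i(R+1)),\\
b^i_n(t,y)&:=v_i(t,y,\iota_i(R+1))-v_i(t,y,\iota_iR).
\end{aligned}
\end{equation}

\begin{proposition}\label{Pmarkov}
There is a discretized equilibrium of order $n$ such that, for every grid date $t<T$,
\begin{equation}\label{bidask}
b^i_n(t,\xi_t)\le M^i_t\le a^i_n(t,\xi_t),
\end{equation}
with equality on the right if $\theta^i_t>0$, and on the left if $\theta^i_t<0$.
\end{proposition}

\begin{proof}
Let $q_{-1}=0$ and $q_k=\pi(t_k,\xi_{t_k},q_{k-1})\in[-R,R]$ for $0\le k<2^n$. Put $\theta^i_{t_k}=\iota_i(q_k-q_{k-1})/h$. For $0\le k\le2^n$ let
$$m^i_k:=\iota_i\,v_i'(t_k,\xi_{t_k},q_{k-1}).$$
Then $m^i_{2^n}=D$, and $m^i_k=\iota_iw_i'(t_k,\xi_{t_k},q_k)$ for $k<2^n$. The difference $m^1_k-m^2_k$ lies in $[-\lambda,\lambda]$. It equals $\lambda$ if agent 1 buys, and $-\lambda$ if she sells.

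Let $S_{t_k}$ be the midpoint of the nonempty interval $\bigcap_i[m^i_k-\lambda_i,m^i_k+\lambda_i]$. Then $m^i_k-S_{t_k}\in\partial G_i(\theta^i_{t_k})$. So we have a discretized equilibrium once we show that $m^i_k=M^i_{t_k}$.

In period $k$, agent $i$ pays $m^i_k\iota_i(q_k-q_{k-1})$, including costs. Let $C^i_k$ be the sum of her payments in periods $0,\dots,k$, with $C^i_{-1}=0$. Put
$$\Pi^i_k:=v_i(t_k,\xi_{t_k},q_{k-1})-C^i_{k-1}.$$
Then $\Pi^i_{2^n}=g_i(\xi_T)+X^i$. By \eqref{defv}, $\Pi^i_k=w_i(t_k,\xi_{t_k},q_k)-C^i_k$ for $k<2^n$. By \eqref{defw}, \eqref{dw} and the Markov property, $\gamma_ie^{-\gamma_i\Pi^i_k}(1,m^i_k)$ is therefore an $(\F_{t_k})_k$-martingale. Its final value is $(\zeta^i,\zeta^iD)$, so $m^i_k=M^i_{t_k}$.

Finally, $m^i_k$ is the slope of the concave function $x\mapsto v_i(t_k,\xi_{t_k},\iota_ix)$ at a point of $[-R,R]$. This gives \eqref{bidask}. If agent $i$ buys, that function is affine with slope $m^i_k$ on $(-\infty,\iota_iq_k]$. This half-line contains $[-R-1,-R]$, so $m^i_k=a^i_n(t_k,\xi_{t_k})$. The case of a sale is symmetric.
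\end{proof}

\subsection{Compactness of the bid and ask prices}

By \eqref{two}, an increasing transform of each $f_i$ is a supersolution of the backward equation of $\xi$, while $f_1+f_2$ is a subsolution. This is enough to control oscillations.

\begin{lemma}\label{Losc}
Let $f^n_1,f^n_2:\mathbb T_n\times\R^m\to[-B,B]$ be Borel functions satisfying \eqref{two}. Along a subsequence, the functions $f^n_i(\lfloor t\rfloor_n,y)$ converge locally uniformly on $[0,T)\times\R^m$ to continuous functions.
\end{lemma}

\begin{proof}
Fix $(t_0,y_0)\in[0,T)\times\R^m$. We drop the index $n$ and put
$$Q_r=\{(s,y)\in\mathbb T_n\times\R^m:|s-t_0|\le r^2,\ |y-y_0|\le r\},\qquad\mu_i(r)=\inf_{Q_r}f_i .$$
The constants $C$ below depend only on $B,\gamma_1,\gamma_2,C_0$ and $m$.

Let $2\le L\le L'$, and let $r$ satisfy $h_n\le r^2\le(T-t_0)/3$. Choose a grid date $t\in[t_0+2r^2,t_0+3r^2]$. For $(s,y)\in Q_r$ we have $r^2\le t-s\le4r^2$. The Gaussian bounds give a constant $c_L>0$, independent of $r$, $n$ and $L'$, such that
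$$c_Lr^{-m}\le p(s,y;t,z)\le Cr^{-m}\qquad\mbox{for }|z-y_0|\le Lr .$$
They also show that $p(s,y;t,\cdot)$ gives mass at most $C/L$ to $\{|z-y_0|>Lr\}$, and likewise with $L'$.

Put $\hat f_i=f_i-\mu_i(L'r)$ and $F_i=1-e^{-\gamma_i\hat f_i}$. Then $|F_i|\le C$ everywhere. On $Q_{L'r}$, which contains $\{t\}\times\{|z-y_0|\le L'r\}$, we have $0\le\hat f_i/C\le F_i\le C\hat f_i$. Let
$$I_i:=r^{-m}\int_{|z-y_0|\le Lr}\hat f_i(t,z)\,dz .$$
The first inequality in \eqref{two} reads $F_i(s,\cdot)\ge P_{s,t}F_i(t,\cdot)$. Taking the infimum over $(s,y)\in Q_r$ gives
$$c_LI_i\le C\big(\mu_i(r)-\mu_i(L'r)+1/L'\big).$$
The second inequality gives $\hat f_1+\hat f_2\le C(I_1+I_2)+C/L$ on $Q_r$. Both $\hat f_i$ are nonnegative there, so
\begin{equation}\label{osc}
\mathop{\rm osc}_{Q_r}f_i\le\frac CL+\frac C{c_LL'}+\frac C{c_L}\sum_{j=1}^2\big(\mu_j(r)-\mu_j(L'r)\big).
\end{equation}

Given $\varepsilon>0$, choose $L$ and then $L'$ so that each of the first two terms is at most $\varepsilon/3$. Choose an integer $k_*$ with $4BC/(c_Lk_*)\le\varepsilon/3$, and put $\varrho_k=(L')^{-k}\sqrt{(T-t_0)/3}$. Suppose that $h_n\le\varrho_{k_*}^2$. The sums in \eqref{osc} for $r=\varrho_1,\dots,\varrho_{k_*}$ telescope to at most $4B$, so one of them is at most $4B/k_*$. The sets $Q_r$ are nested, and we obtain
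$$\mathop{\rm osc}_{Q_{\varrho_{k_*}}}f^n_i\le\varepsilon\qquad\mbox{for all large }n,$$
where $\varrho_{k_*}$ does not depend on $n$. The sequence is thus bounded and asymptotically equicontinuous at every point. We conclude by the diagonal argument of the Arzel\`a--Ascoli theorem.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S6}

We apply Lemma \ref{Losc} to the four values $q=\pm R,\pm(R+1)$. Along a subsequence, $a^i_n(\lfloor t\rfloor_n,y)$ and $b^i_n(\lfloor t\rfloor_n,y)$ converge locally uniformly to continuous functions $a^i,b^i$ on $[0,T)\times\R^m$, bounded by $\|g_0\|_\infty$. We write $a^i_t=a^i(t,\xi_t)$ and $b^i_t=b^i(t,\xi_t)$. These processes are $\FF$-adapted.

Along a further subsequence, Proposition \ref{Plim} turns the equilibria of Proposition \ref{Pmarkov} into a weak equilibrium on $(\Omega^0\times\cE,\GG,\PP)$. We show that it projects to a strong one. Throughout, $j=3-i$ denotes the other agent.

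\medskip\noindent
{\bf 1.} \emph{Trades take place at the prices $a^i$ and $b^i$.} Let $\chi\ge0$ be continuous with compact support in $[0,T)$, and put
\begin{align*}
\Phi:=\int\chi(\tau_u)\Big[&(M^i_u-a^i_{\tau_u})^++(b^i_{\tau_u}-M^i_u)^+\\
&+(a^i_{\tau_u}-M^i_u)^+(\theta^i_u)^++(M^i_u-b^i_{\tau_u})^+(\theta^i_u)^-\Big]du .
\end{align*}
This is a lower semicontinuous function of $(\xi,e)\in C([0,T];\R^m)\times\cE$. Indeed, along a convergent sequence $M^i$ converges in $L^1$ and $\theta^i$ converges weakly-$*$ in $L^\infty$, and the integrand is convex in $\theta^i$.

By Proposition \ref{Pmarkov}, the convergence of $a^i_n,b^i_n$ and the tightness of $(r_n)$, we have $\Phi(\xi,\Xi_n)\to0$ in probability. Since $(\xi,\Xi_n)$ converges in law, $\Phi=0$ $\PP$-almost surely. So, almost everywhere on $\{\tau<T\}$,
\begin{equation}\label{lim}
b^i_\tau\le M^i\le a^i_\tau,\qquad M^i=a^i_\tau\ \mbox{ if }\theta^i>0,\qquad M^i=b^i_\tau\ \mbox{ if }\theta^i<0 .
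\end{equation}
By right-continuity, the two inequalities hold for every $u$ with $\tau_u<T$.

By \eqref{foc}, $M^i-M^j=\lambda$ almost everywhere on $\{\theta^i>0\}$. This rules out trade on $\{\tau=T\}$. Indeed, $D$ is $\F_{T-}$-measurable because $\xi$ is continuous. By \eqref{causal}, $D\one_{\{\tau_u=T\}}$ is then $\G_u$-measurable, and so $M^1_u=M^2_u=D$ on $\{\tau_u=T\}$.

\medskip\noindent
{\bf 2.} \emph{Return to calendar time.} For $t<T$, put
$$A^i_t:=\int_0^{\sigma_t}(\theta^i_u)^+du,\qquad\hat M^i_t:=M^i_{\sigma_t},$$
and set $A^i_{0-}=0$, $A^i_T=A^i_{T-}$ and $\hat M^i_T=D$. The measure $dA^i$ is the image of $(\theta^i)^+du$ under $\tau$. By \eqref{foc} we have $X^i=\int(D-M^i)\theta^idu$. Step 1 now gives
\begin{equation}\label{cal}
X^i=\int(D-a^i)\,dA^i-\int(D-b^i)\,dA^j,\qquad\int|a^i-b^j-\lambda|\,dA^i=0,
\end{equation}
together with $b^i\le\hat M^i\le a^i$ on $[0,T)$. We also have $|\hat M^1-\hat M^2|\le\lambda$ at all times.

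Write $\PP(d\omega,de)=\PP^0(d\omega)\PP_\omega(de)$, and let
$$\bar A^i_t(\omega):=\int_{\cE}A^i_t(e)\,\PP_\omega(de).$$
We have $A^i_T\in\LL$, hence $\bar A^i_T\in\LL$ by Jensen's inequality. The process $\bar A^i$ is c\`adl\`ag and nondecreasing. It is $\FF$-adapted by \eqref{causal}, because $A^i_t$ is $\G_{\sigma_t}$-measurable. The integrands in \eqref{cal} depend on $\omega$ only. Conditioning on $\F_T$ therefore gives
\begin{align}
\bar X^i:=\E[X^i|\F_T]&=\int(D-a^i)\,d\bar A^i-\int(D-b^i)\,d\bar A^j,\label{cal2}\\
a^i-b^j&=\lambda\qquad d\bar A^i\mbox{-almost everywhere}.\label{cal3}
\end{align}

\medskip\noindent
{\bf 3.} \emph{The gains depend on the fundamentals only.} Put $\bar\varphi^i:=\bar A^i-\bar A^j$. By \eqref{cal2},
\begin{equation}\label{slack}
\bar X^i=\int(D-\hat M^i)\,d\bar\varphi^i-\rho^i,
\end{equation}
where
$$\rho^i:=\int(a^i-\hat M^i)\,d\bar A^i+\int(\hat M^i-b^i)\,d\bar A^j\ \ge0 .$$
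Under $d\Q^i=\zeta^id\PP/\E[\zeta^i]$, the process $\hat M^i$ is the optional projection of $D$ on the filtration $(\G_{\sigma_t})_t$. The process $\bar\varphi^i$ is adapted to this filtration, and its variation is $\Q^i$-integrable by Lemma \ref{Lver} (i). So $\E[\zeta^i\bar X^i]=-\E[\zeta^i\rho^i]$. On the other hand $\E[\zeta^iX^i]=0$ by Lemma \ref{Lver} (ii).

Jensen's inequality, followed by the tangent inequality at $X^i$, gives
\begin{align*}
\E[U_i(X^i)]\le\E[U_i(\bar X^i)]&\le\E[U_i(X^i)]+\E[\zeta^i(\bar X^i-X^i)]\\
&=\E[U_i(X^i)]-\E[\zeta^i\rho^i].
\end{align*}
Hence $\rho^i=0$ and, since $U_i$ is strictly concave, $X^i=\bar X^i$. In particular $\zeta^i$ is $\F_T$-measurable. By \eqref{causal},
$$\hat M^i_t=\E[\zeta^iD|\F_t]\,/\,\E[\zeta^i|\F_t].$$

\medskip\noindent
{\bf 4.} \emph{The strong equilibrium.} We now work on $(\Omega^0,\FF,\PP^0)$. Define $S$ by \eqref{mid}, with $\hat M^i$ in place of $M^i$. It is a bounded semimartingale, and it is continuous when all $\FF$-martingales are. It satisfies $S_T=D$ and $|\hat M^i-S|\le\lambda_i$ at all times.

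Since $\rho^1=\rho^2=0$, we have $\hat M^i=a^i$ and $\hat M^j=b^j$, $d\bar A^i$-almost everywhere. By \eqref{cal3}, $d\bar A^i$ is then carried by the set $\{\hat M^i-\hat M^j=\lambda\}$. On this set
$$S+\lambda_i=\hat M^i,\qquad S-\lambda_j=\hat M^j .$$
In particular $d\bar A^1$ and $d\bar A^2$ are mutually singular, and the last assertion of the theorem holds. It also follows that
$$K_i(\bar\varphi^i)=\lambda_i(\bar A^1_T+\bar A^2_T)=\int(\hat M^i-S)\,d\bar\varphi^i .$$
So $\bar\varphi^i$ is admissible, and \eqref{slack} gives $X_i(\bar\varphi^i,S)=\bar X^i=X^i$. Its valuation is therefore $\hat M^i$.

The functional $\varphi\mapsto\int(\hat M^i-S)\,d\varphi-K_i(\varphi)$ is nonpositive and vanishes at $\bar\varphi^i$. By Lemma \ref{Lver} (iii), $\bar\varphi^i$ is optimal. Since $\bar\varphi^1+\bar\varphi^2=0$, the triple $(S,\bar\varphi^1,\bar\varphi^2)$ is a strong equilibrium.\qed

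\appendix
\section{Two compactness results}

The following form of Prohorov's theorem can be found in \cite{JM} and in Chapters 2 and 3 of \cite{HL}.

\begin{theorem}\label{Tstable}
Let $\Xi_n$ be random variables on $\Omega^0$ with values in a Polish space $E$, whose laws are tight. There are a subsequence and a probability $\PP(d\omega,de)=\PP^0(d\omega)\PP_\omega(de)$ on $\Omega^0\times E$ such that
$$\E^{\PP^0}[f(\cdot,\Xi_n)]\longrightarrow\E^{\PP}[f]$$
for every bounded Carath\'eodory function $f$.
\end{theorem}

This is called \emph{stable convergence}. It implies that $f(\cdot,\Xi_n)$ converges in law to $f$, for every Carath\'eodory $f$ with values in a Polish space. For real $f$, expectations therefore converge under uniform integrability, and Fatou's inequality holds when $f\ge0$.

The next lemma is an elementary case of the criterion of Meyer \& Zheng \cite{MZ}.

\begin{lemma}\label{LMZ}
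Let $(\eta_n)$ be uniformly integrable random vectors in $\R^l$. Let $Y^n_u=\E[\eta_n|\G^n_u]$ be c\`adl\`ag martingales, for arbitrary filtrations $\GG^n$. Then $(Y^n)$ is tight in $L^1([0,T];\R^l)$, and the norms $\|Y^n\|_{L^1}$ are uniformly integrable.
\end{lemma}

\begin{proof}
The second claim follows from the de la Vall\'ee Poussin criterion and Jensen's inequality.

For the first, let $\varepsilon>0$ and choose $k$ with $\E[|\eta_n|\one_{\{|\eta_n|>k\}}]\le\varepsilon$ for all $n$. Let $\tilde Y^n$ be the martingale of $\eta_n\one_{\{|\eta_n|\le k\}}$. Divide $[0,T]$ into $\nu$ equal intervals, and let $\hat Y^n$ be the step function which takes, on each interval, the value of $\tilde Y^n$ at the left endpoint. Martingale increments are orthogonal, so $\int\E|\tilde Y^n_u-\hat Y^n_u|^2du\le Tk^2/\nu$. Hence
$$\E\|Y^n-\hat Y^n\|_{L^1}\le T\varepsilon+Tk/\sqrt\nu .$$
All the $\hat Y^n$ take values in one compact subset of $L^1$. Thus, for every $\varepsilon'>0$, some finite union of balls of radius $\varepsilon'$ contains each $Y^n$ with probability at least $1-\varepsilon'$. Since $L^1$ is complete, this is tightness.
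\end{proof}

\end{document}
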